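\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Sums of distinct units and Bernoulli convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field whose unit group has rank $r\ge2$. We prove that every sum of units
of $K$ is a sum of distinct units. Hence all integers of $K$ are sums of distinct units if and
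only if the ring of integers is generated by its units. This solves the problem of Jacobson and
Narkiewicz for all fields of unit rank at least two, and in particular for all fields of degree
at least five.

We also prove a local limit theorem for the Bernoulli convolution formed from the units of $K$.
It shows that the largest summand needed for an integer of house $H$ is of order
$H/(\log H)^{r-1}$, and it gives the exact constant when $K$ is totally real.
\end{abstract}

\maketitle

\section{Introduction and summary}
\label{sec:intro}

Sums of distinct units were first studied in 1964 by Jacobson \cite{Jac}, who noticed that they
exhaust the integers of $\BQ(\sqrt2)$ and of $\BQ(\sqrt5)$. We begin with the terminology.

Let $K$ be a number field of degree $d$, let $\OO$ be an order in $K$, and let $U$ be the group
of units of $\OO$. The rank $r$ of $U$ is one less than the number of infinite places of $K$.
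We call $\OO$ {\em unit generated} if each of its elements is a sum of units, and
{\em distinct unit generated}, or {\em DUG}, if each of its elements is a sum of pairwise
distinct units. The same words are applied to $K$ when $\OO$ is the full ring of integers. To
characterize the DUG fields is Problem~18 in the book of Narkiewicz \cite{Nar}; see \cite{BFT}
for a survey of the subject.

Most of what is known concerns the case $r\le1$, where DUG fields are rare. \'Sliwa \cite{Sli}
proved that Jacobson's two examples are the only quadratic ones. Thus $\BQ(\sqrt{13})$ is not
DUG, although its ring of integers is generated by the unit $(3+\sqrt{13})/2$. Belcher
\cite{Bel2} determined the complex cubic DUG fields. Hajdu and Ziegler \cite{HZ} gave a finite
list which contains all the totally complex quartic ones, and Dombek, Mas\'akov\'a and Ziegler
\cite{DMZ} showed that most fields on this list are DUG.

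For $r\ge2$ there have been only sufficient conditions. The main one is due to Belcher
\cite{Bel2}: a unit generated field is DUG if $2$ is a sum of two distinct units. He also found
infinitely many cubic and quartic examples \cite{Bel1,Bel2}. Thuswaldner and Ziegler \cite{TZ}
introduced the {\em unit sum height} $\omega(\OO)$, the least $n$ such that every element of
$\OO$ is a sum of units with no unit repeated more than $n$ times, and they bounded it using
expansions in Pisot bases. Krenn, Thuswaldner and Ziegler \cite{KTZ} extended Belcher's
criterion and obtained $\omega(\OO)\le2$ for Shanks's simplest cubic orders.

Our main result is that for $r\ge2$ repetitions can always be avoided.

\begin{thm}\label{thm:main}
If $r\ge2$, then every sum of units of $\OO$ is a sum of distinct units of $\OO$. Consequently,
$\OO$ is DUG if and only if
\begin{equation}\label{eq:criterion}
\OO=\BZ[\zeta,\eta_1,\dots,\eta_r],
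\end{equation}
where $\zeta$ generates the roots of unity in $\OO$ and $\eta_1,\dots,\eta_r$ are fundamental
units.
\end{thm}

The hypothesis holds for every number field other than $\BQ$ and the quadratic, complex cubic
and totally complex quartic fields, about which we prove nothing new. The answer takes the form
of a criterion, which can be checked by a finite computation for any given order. A finite list
is impossible: we show that there are infinitely many DUG fields of each degree $d\ge3$
(Corollary~\ref{cor:many}), and that every number field is contained in one
(Corollary~\ref{cor:examples}).

Next we ask how large the summands have to be. Write $\|x\|$ for the {\em house} of $x\in K$,
that is, the largest modulus of its conjugates. Put $U_T=\{u\in U:\|u\|\le T\}$ and
\[
D_T=\Bigl\{\sum_{u\in U_T}a_uu: a_u\in\{0,1\}\Bigr\},\qquad
Z_T=\Bigl\{\sum_{u\in U_T}a_uu: a_u\in[0,1]\Bigr\}.
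\]
The set $Z_T\subset K\otimes\BR$ is the convex hull of $D_T$, and it is symmetric about the
origin. Outside a thin layer near its boundary, it contains no points of $\OO$ other than those
of $D_T$.

\begin{thm}\label{thm:hull}
Let $\OO$ be unit generated and let $r\ge2$. There is $C=C(\OO)$ such that, for all large $T$,
\[
\OO\cap\Bigl(1-\frac{C\log\log T}{(\log T)^{r-1}}\Bigr)Z_T\ \subset\ D_T\ \subset\ \OO\cap Z_T .
\]
\end{thm}

Let $\tau(x)$ be the least $T\ge1$ with $x\in D_T$.

\begin{thm}\label{thm:size}
Let $\OO$ be unit generated and let $r\ge2$. As $\|x\|\to\infty$ with $x\in\OO$, the ratio of
$\tau(x)$ to $\|x\|/(\log\|x\|)^{r-1}$ stays between two positive constants. If $K$ is totally
real and $R$ is the regulator of $\OO$, then
\[
\tau(x)\sim\frac{(d-2)!\,R}{d^{\,d-2}}\cdot\frac{\|x\|}{(\log\|x\|)^{d-2}} .
\]
\end{thm}

Our starting point is an idea from the theory of Bernoulli convolutions. For $\be>1$ let
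$\mu_\be$ be the law of $\sum_{j\ge1}a_j\be^{-j}$, where the digits $a_j\in\{0,1\}$ are
independent and unbiased. The coincidences among the partial sums are measured by Garsia's
entropy \cite{Gar}. To estimate it, Hare and Sidorov \cite[Proposition~2.1]{HS}, following a
suggestion of Varj\'u, keep only the exponents divisible by $k$. This exhibits $\mu_{\be^k}$ as
a convolution factor of $\mu_\be$, and the factor has no coincidences once $\be^k>2$.

We use such factors in two ways. In Section~\ref{sec:theory} we pass to $k$th powers in a group
of rank at least two. There the coincidences survive for every $k$, and each of them lets us
exchange a repeated unit for units which have not been used. This gives a short proof of
Theorem~\ref{thm:main}, valid for many other multiplicative groups. In Section~\ref{sec:llt} we
compare the law of $\sum_{u\in U_T}a_uu$ with its factors along geometric progressions whose
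ratios are Pisot units. This gives a local limit theorem, from which Theorems~\ref{thm:hull}
and~\ref{thm:size} follow.

Two further ingredients have precedents. Coincidences obtained by counting were used by Birch
\cite{Bir} to show that all large integers are sums of distinct numbers $p^iq^j$ when $p,q>1$
are coprime; see also \cite{Cas,BS}. The enumeration of carries in Lemma~\ref{lem:minor} is of
the kind used in the Erd\H{o}s--Kahane argument (see \cite{PSS}) and by Chung, Diaconis and
Graham \cite{CDG}. It is combined with H\"older's inequality in \cite[Section~4]{EV}, much as we
combine it with convexity.

\section{Theoretical results}
\label{sec:theory}

Let $\be=(\be_1,\dots,\be_s)$ be a tuple of non-zero complex numbers. For $j\in\BZ^s$ we write
$\be^j=\be_1^{j_1}\cdots\be_s^{j_s}$. Let $H_n(\be)$ be the entropy of the random sum
\begin{equation}\label{eq:box}
\sum_{j\in\{0,\dots,n-1\}^s}a_j\be^j ,
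\end{equation}
where the digits $a_j\in\{0,1\}$ are independent and unbiased. For $s=1$ this is the quantity
considered by Garsia. If different choices of digits always give different sums, then
$H_n(\be)=n^s\log2$.

\begin{lemma}\label{lem:entropy}
If the field $F=\BQ(\be_1,\dots,\be_s)$ has transcendence degree $t$ over $\BQ$, then
$H_n(\be)=O(n^{t+1})$, with a constant depending on $\be$.
\end{lemma}

\begin{proof}
Choose a transcendence basis $x_1,\dots,x_t$, and a basis of $F$ over $\BQ(x_1,\dots,x_t)$ which
contains $1$. In this basis, multiplication by $\be_i$ has matrix $M_i/q$, where $q\ne0$ and the
entries of all the $M_i$ belong to $\BZ[x_1,\dots,x_t]$. For $j\in\{0,\dots,n-1\}^s$ the
coordinates of $q^{sn}\be^j$ are therefore polynomials of degree $O(n)$, with integer
coefficients of size $e^{O(n)}$. The same is true of $q^{sn}$ times any sum \eqref{eq:box}.
Such a polynomial has $O(n^t)$ coefficients. Hence \eqref{eq:box} takes at most
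$\exp(O(n^{t+1}))$ values.
\end{proof}

\begin{prop}\label{prop:powers}
Suppose that $\be_1,\dots,\be_s$ generate a field of transcendence degree at most $s-2$. Then
for every $k\ge1$ there are a finite set $J\subset\BZ^s\setminus\{0\}$ and signs
$\sigma_j\in\{-1,1\}$ such that
\begin{equation}\label{eq:one}
1=\sum_{j\in J}\sigma_j\be^{kj}.
\end{equation}
\end{prop}

\begin{proof}
Fix $k$ and apply Lemma~\ref{lem:entropy} to $(\be_1^k,\dots,\be_s^k)$. The entropy is
$O(n^{s-1})$, which is less than $n^s\log2$ for large $n$. Hence two different choices of digits
give the same sum. Their difference is a relation $\sum_jc_j\be^{kj}=0$ with
$c_j\in\{-1,0,1\}$ and $c_i\ne0$ for some $i$. Divide it by $c_i\be^{ki}$ and move the other
terms to the right-hand side.
\end{proof}

\begin{thm}\label{thm:group}
Let $G$ be a subgroup of $\BC^\times$ which contains $-1$. Suppose that $G$ contains
multiplicatively independent elements $\be_1,\dots,\be_s$ which generate a field of
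transcendence degree at most $s-2$. Then every finite sum of elements of $G$ is a sum of
distinct elements of $G$. These can be chosen outside any given finite set.
\end{thm}

\begin{proof}
Let $E\subset G$ be finite. Consider first a single element $g\in G$. By multiplicative
independence, the numbers $\sigma g\be^m$ with $\sigma=\pm1$ and $m\in\BZ^s$ are pairwise
distinct. So only finitely many pairs $(\sigma,m)$ give an element of $E$. Choose $k$ larger
than the moduli of all coordinates of these $m$. Multiplying \eqref{eq:one} by $g$, we get
\[
g=\sum_{j\in J}\sigma_jg\be^{kj}.
\]
The summands are distinct elements of $G$. None of them lies in $E$, because $0\notin J$.

Now let $x=g_1+\dots+g_n$ with $g_i\in G$. Rewrite $g_1,\dots,g_n$ in this way one after
another, each time adding to $E$ all the summands produced so far. The resulting summands are
distinct and add up to $x$.
\end{proof}

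\begin{proof}[Proof of Theorem~\ref{thm:main}]
Embed $K$ in $\BC$ and apply Theorem~\ref{thm:group} with $G=U$, $s=2$ and $\be_i=\eta_i$. This
proves the first claim. The sums of units form the subring of $\OO$ generated by $U$. Since
$\eta^{-1}\in\BZ[\eta]$ for every algebraic unit $\eta$, this subring is the right-hand side
of~\eqref{eq:criterion}.
\end{proof}

\begin{rmk}
The first claim of Theorem~\ref{thm:main} holds, with the same proof, in every ring of
$S$-integers whose unit group has rank at least two. The bound $s-2$ in
Theorem~\ref{thm:group} cannot be replaced by $s-1$ for any $s$. Indeed, let $G$ be generated by
$-1$, $5$ and $s-1$ algebraically independent numbers. If $2$ were a sum of distinct elements of
$G$, we would have a finite expansion $2=\sum_{j\in\BZ}c_j5^j$ with $c_j\in\{-1,0,1\}$. Negative
exponents cannot occur in it, and reduction modulo $5$ then gives a contradiction.
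\end{rmk}

\begin{cor}\label{cor:examples}
\begin{enumerate}
\item If $\alpha$ is an algebraic unit and $\BQ(\alpha)$ has unit rank at least two, then
$\BZ[\alpha]$ is DUG. In particular, $\omega(\BZ[\alpha])=1$ when $\alpha$ is a root of Shanks's
polynomial $x^3-(a-1)x^2-(a+2)x-1$ with $a\in\BZ$.
\item Every cyclotomic field of degree at least six is DUG.
\item Every number field has a finite extension which is DUG.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) and (2) the ring is generated by one unit and has unit rank at least two. (Shanks's
polynomials are irreducible and have three real roots.) For (3), first enlarge the field so that
its degree is at least five. Frei \cite{Fre}, answering a question of Jarden and Narkiewicz
\cite{JN}, proved that every number field has a finite extension whose ring of integers is unit
generated. Theorem~\ref{thm:main} applies to this extension.
\end{proof}

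\begin{cor}\label{cor:many}
Let $d\ge3$. There is $c_d>0$ such that, for large $X$, there are at least $c_dX^{1/d}$
non-isomorphic DUG fields of degree $d$ with discriminant of modulus at most $X$.
\end{cor}

\begin{proof}
For an integer $t\ge7$ put $f(x)=x^d-tx-t$. Its discriminant is $\pm t^{d-1}\ell(t)$, where
$\ell(t)=d^d-(1-d)^{d-1}t\neq0$. Suppose that $t$ and $\ell(t)$ are both squarefree. Then $f$ is
Eisenstein at every prime dividing $t$, and no other prime divides its discriminant twice.
Hence $f$ is irreducible, and for a root $\alpha$ the ring of integers of $\BQ(\alpha)$ is
$\BZ[\alpha]=\BZ[\alpha+1]$. The number $\alpha+1$ is a unit, since $f(-1)=\pm1$. The polynomial
$f$ has a real root, and for $d=3$ it has three, so the unit rank is at least two. Thus
$\BQ(\alpha)$ is DUG.

It remains to count the admissible $t\le Y$. For a prime $p$, each of the conditions $p^2\mid t$
and $p^2\mid\ell(t)$ holds on at most one residue class modulo $p^2$, and only primes
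$p=O(\sqrt Y)$ can occur. Since $2\sum_pp^{-2}<0.91$, there are at least $0.09Y-O(\sqrt Y)$
admissible values. Finally, $t^{d-1}|\ell(t)|$ is $O(t^d)$ and is strictly increasing for
large~$t$.
\end{proof}

\section{The local limit theorem}
\label{sec:llt}

The argument above gives no useful control on the size of the summands. In this section we
obtain it by estimating the atoms of the law of $\sum_{u\in U_T}a_uu$. Throughout, $\OO$ is unit
generated, $r\ge2$, $T$ is large and $L=\log T$. The positive constants $c,c_i,C_i$ and those
implied by $O$, $\ll$ and $\asymp$ depend only on $\OO$.

Let $V=K\otimes\BR=\prod_vK_v$, where $v$ runs over the $r+1$ infinite places, and let
$d_v=[K_v:\BR]$. For $x\in V$ put
\[
|x|_v=|x_v|,\qquad \|x\|=\max_v|x|_v,\qquad \Tr x=\sum_vd_v\operatorname{Re}x_v .
\]
We use the Lebesgue measure of the Euclidean norm $\Tr(x\bar x)^{1/2}$. If $\Delta$ is the
discriminant of $\OO$, then $\OO$ is a lattice of covolume $|\Delta|^{1/2}$, and
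\[
\OO^\vee=\{\xi\in V:\Tr(\xi x)\in\BZ\text{ for all }x\in\OO\}
\]
is a lattice of covolume $|\Delta|^{-1/2}$. Note that $u\OO^\vee=\OO^\vee$ for $u\in U$. Put
\[
\rho(\xi)=\min_{\la\in\OO^\vee}\|\xi-\la\|.
\]
For real $t$ we write $e(t)=e^{2\pi it}$, and $\langle t\rangle$ for the distance from $t$
to $\BZ$.

Fix a finite set $B\subset U$ which spans $\OO$ over $\BZ$. Then for all $\xi\in V$,
\begin{equation}\label{eq:B}
\|\xi\|\ll\max_{b\in B}|\Tr(\xi b)|,\qquad
\rho(\xi)\ll\max_{b\in B}\langle\Tr(\xi b)\rangle .
\end{equation}
The first inequality holds because $B$ spans $V$. It implies the second one near the origin of
the torus $V/\OO^\vee$. Away from the origin the second one follows by compactness, because its
right-hand side vanishes only on $\OO^\vee$. Put $T'=T/\max_{b\in B}\|b\|$, so that
$bU_{T'}\subset U_T$ for all $b\in B$.

By Dirichlet's theorem, the map $u\mapsto(d_v\log|u|_v)_v$ has finite kernel and sends $U$ onto
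a lattice in the $r$-dimensional space $\sum_vy_v=0$. The set $U_T$ is the preimage of the
simplex $\{y_v\le d_vL\text{ for all }v\}$. Counting lattice points in this simplex, and in
slabs of bounded width, gives
\begin{equation}\label{eq:count}
\#U_T\asymp L^r,\qquad
\#\{u\in U_T:e^{-j-1}T<|u|_v\le e^{-j}T\}\ll L^{r-1}
\end{equation}
for all $v$ and all $j\ge0$.

Every non-empty open cone contains a lattice point. So for each $v$ we may fix a unit
$\be_v\in U$ with $|\be_v|_v>1$ and $|\be_v|_w<1$ for all $w\ne v$. Up to sign, it is a real or
complex Pisot number. For $u\in U_{T'}$ let $n_v$ be the largest $n\ge0$ with
$|u\be_v^n|_v\le T'$, and define the {\em star} of $u$ by
\[
S(u)=\bigcup_v\{u,\,u\be_v,\,\dots,\,u\be_v^{n_v}\}.
\]
These $r+1$ geometric progressions meet only at $u$. We call the pairs
$(u\be_v^j,u\be_v^{j+1})$ with $0\le j<n_v$ the {\em edges} of the star, and the units
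$g_v=u\be_v^{n_v}$ its {\em tips}.

\begin{lemma}\label{lem:stars}
Every star is contained in $U_{T'}$, has $O(L)$ edges, and has $|g_v|_v\gg T$ for all $v$. For
every function $f\ge0$ on $U_{T'}$,
\begin{equation}\label{eq:average}
\sum_{g\in U_{T'}}f(g)\gg L^{r-1}\cdot\frac1{\#U_{T'}}\sum_{u\in U_{T'}}\ \sum_{g\in S(u)}f(g).
\end{equation}
\end{lemma}

\begin{proof}
Multiplication by $\be_v$ decreases $|\cdot|_w$ for $w\ne v$, so $S(u)\subset U_{T'}$. The
maximality of $n_v$ gives $|g_v|_v>T'/|\be_v|_v$. Since $u$ has norm $\pm1$, we have
$|u|_v\ge T^{-d}$, and hence $n_v\ll L$. If $g\in S(u)$, then $u=g\be_v^{-j}$ for some $v$ and
some $0\le j\ll L$. Thus each $g$ lies in $O(L)$ stars, and \eqref{eq:average} follows from
$\#U_{T'}\gg L^r$.
\end{proof}

\begin{lemma}\label{lem:moments}
For $p\in\{1,2\}$ and all $\xi\in V$,
\[
\sum_{u\in U_T}|\Tr(\xi u)|^p\asymp L^{r-1}T^p\|\xi\|^p .
\]
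\end{lemma}

\begin{proof}
By \eqref{eq:count}, $\sum_{u\in U_T}|u|_v^p\ll L^{r-1}T^p$ for each $v$, which gives the upper
bound. By \eqref{eq:B}, the sum is at least a constant times $\sum_{g\in U_{T'}}\|\xi g\|^p$.
If $\|\xi\|=|\xi|_v$, then the tip $g_v$ of any star satisfies $\|\xi g_v\|\gg T\|\xi\|$. Now
apply \eqref{eq:average}.
\end{proof}

The next lemma is the estimate for a single star. Put
\[
\E_u(\xi)=\sum_{g\in S(u)}\rho(\xi g)^2,\qquad
\mathfrak m=\Bigl\{\xi\in V/\OO^\vee:\rho(\xi)>\frac1{2dT}\Bigr\}.
\]

\begin{lemma}\label{lem:minor}
There are $c_1,C_1>0$ such that for all $u\in U_{T'}$ and all $M\ge C_1\log L$,
\[
\int_{\mathfrak m}e^{-M\E_u(\xi)}\,d\xi\ll T^{-d}e^{-c_1M}.
\]
\end{lemma}

\begin{proof}
Let $\xi\in V$. For each $g\in S(u)$ choose $\la_g\in\OO^\vee$ with
$\|(\xi-\la_g)g\|=\rho(\xi g)$. After translating $\xi$ by an element of $\OO^\vee$, we may
assume that $\la_u=0$. To an edge $(g,g')$ with $g'=g\be_v$ we attach the {\em carry}
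\[
(\la_g-\la_{g'})g=(\xi-\la_{g'})g'\be_v^{-1}-(\xi-\la_g)g .
\]
It is an element of $\OO^\vee$ of size $O(\rho(\xi g)+\rho(\xi g'))$. Since $\rho$ is bounded,
all carries belong to a fixed finite set $\mathcal C$. If a carry is non-zero, then
$\rho(\xi g)+\rho(\xi g')\gg1$. Each unit lies on at most $r+1$ edges, so
\begin{equation}\label{eq:E1}
\E_u(\xi)\gg n(\mathbf c),
\end{equation}
where $\mathbf c$ is the list of all carries and $n(\mathbf c)$ is the number of non-zero ones.

Starting from $\la_u=0$, the list $\mathbf c$ determines every $\la_g$. Let $z(\mathbf c)\in V$
be the point whose $v$th coordinate is that of $\la_{g_v}$, for each $v$. In particular,
$z(\mathbf 0)=0$. Looking only at the tips, we obtain
\begin{equation}\label{eq:E2}
\E_u(\xi)\ge\max_v|\xi-\la_{g_v}|_v^2\,|g_v|_v^2\gg T^2\|\xi-z(\mathbf c)\|^2 .
\end{equation}

By \eqref{eq:E1} and \eqref{eq:E2}, every point of $\mathfrak m$ has a representative $\xi\in V$
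such that
\[
\E_u(\xi)\ge c\bigl(n(\mathbf c)+T^2\|\xi-z(\mathbf c)\|^2\bigr)
\]
for some list $\mathbf c$ with entries in $\mathcal C$. This representative satisfies
$\|\xi\|>1/(2dT)$. Summing over all lists, we see that the integral is at most
\[
\int_{\|y\|>1/(2dT)}e^{-cMT^2\|y\|^2}\,dy
+\sum_{\mathbf c\ne\mathbf 0}e^{-cMn(\mathbf c)}\int_Ve^{-cMT^2\|y\|^2}\,dy .
\]
The first term is $O(T^{-d}e^{-c_1M})$ for a suitable $c_1\le c/2$, and the last integral is
$O(T^{-d})$. Since there are $O(L)$ edges,
\[
\sum_{\mathbf c\ne\mathbf 0}e^{-cMn(\mathbf c)}
\le\bigl(1+\#\mathcal C\cdot e^{-cM}\bigr)^{O(L)}-1\ll Le^{-cM}\le e^{-cM/2},
\]
provided that $M\ge(2/c)\log L$.
\end{proof}

We can now prove the local limit theorem. We allow biased digits, so that the mean can be
placed at the point we wish to represent.

\begin{thm}\label{thm:llt}
There is $C_0>0$ with the following property. Put $\e_T=C_0L^{1-r}\log L$. Let $a_u\in\{0,1\}$,
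$u\in U_T$, be independent, with $\theta_u=\mathbb P(a_u=1)\in[\e_T,1-\e_T]$. Put
$X=\sum_{u\in U_T}a_uu$ and $m=\mathbb EX$, and let $\gamma$ be the Gaussian density on $V$ with
the same mean and covariance as $X$. Then, as $T\to\infty$,
\[
\mathbb P(X=x)=|\Delta|^{1/2}\bigl(\gamma(x)+o(\gamma(m))\bigr),
\]
uniformly in $x\in\OO$ and in the probabilities $\theta_u$.
\end{thm}

\begin{proof}
Put $N=\e_TL^{r-1}=C_0\log L$. The implied constants below do not depend on $C_0$. Let
\[
\varphi(\xi)=\mathbb E\,e(\Tr(\xi X)),\qquad
Q(\xi)=\sum_{u\in U_T}\theta_u(1-\theta_u)\Tr(\xi u)^2,
\]
and let $\psi(\xi)=e(\Tr(\xi m))\,e^{-2\pi^2Q(\xi)}$. By Lemma~\ref{lem:moments},
\begin{equation}\label{eq:Q}
NT^2\|\xi\|^2\ll Q(\xi)\ll L^{r-1}T^2\|\xi\|^2 .
\end{equation}
In particular, the covariance is non-degenerate. Fourier inversion gives
\begin{gather*}
\mathbb P(X=x)=|\Delta|^{1/2}\int_{V/\OO^\vee}\varphi(\xi)e(-\Tr(\xi x))\,d\xi,\\
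\gamma(x)=\int_V\psi(\xi)e(-\Tr(\xi x))\,d\xi ,
\end{gather*}
and by \eqref{eq:Q},
\begin{equation}\label{eq:peak}
\gamma(m)=\int_Ve^{-2\pi^2Q(\xi)}\,d\xi\gg T^{-d}L^{-d(r-1)/2}.
\end{equation}
For large $T$ the ball $\mathfrak M=\{\xi:\|\xi\|\le1/(2dT)\}$ embeds in the torus, with
complement $\mathfrak m$. So it suffices to show that
\begin{equation}\label{eq:three}
\int_{\mathfrak m}|\varphi|+\int_{\mathfrak M}|\varphi-\psi|
+\int_{V\setminus\mathfrak M}|\psi|=o(\gamma(m)).
\end{equation}

Since $|1-\theta+\theta e(t)|^2=1-4\theta(1-\theta)\sin^2\pi t$ and
$|\sin\pi t|\ge2\langle t\rangle$, we have
\begin{equation}\label{eq:phi}
|\varphi(\xi)|\le
\exp\Bigl(-8\sum_{u\in U_T}\theta_u(1-\theta_u)\langle\Tr(\xi u)\rangle^2\Bigr).
\end{equation}
By \eqref{eq:B} and \eqref{eq:average}, the sum in \eqref{eq:phi} is
\[
\gg\e_T\sum_{g\in U_{T'}}\rho(\xi g)^2\gg\frac N{\#U_{T'}}\sum_{u\in U_{T'}}\E_u(\xi).
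\]
The convexity of the exponential now yields, for some $c_2>0$,
\[
|\varphi(\xi)|\le\frac1{\#U_{T'}}\sum_{u\in U_{T'}}e^{-c_2N\E_u(\xi)} .
\]
Choose $C_0$ so that $c_2C_0\ge C_1$ and $c_1c_2C_0>d(r-1)/2$. Then Lemma~\ref{lem:minor} and
\eqref{eq:peak} give
\[
\int_{\mathfrak m}|\varphi|\ll T^{-d}L^{-c_1c_2C_0}=o(\gamma(m)).
\]

For the other two integrals in \eqref{eq:three}, consider the ellipsoid
$\mathfrak E=\{Q\le N^{1/4}\}$. By \eqref{eq:Q}, we have $T\|\xi\|\ll N^{-3/8}$ on
$\mathfrak E$. Hence $\mathfrak E\subset\mathfrak M$ for large $T$, and
$\Tr(\xi u)=O(N^{-3/8})$ for all $\xi\in\mathfrak E$ and $u\in U_T$. Since
$\mathbb E|a_u-\theta_u|^3\le\theta_u(1-\theta_u)$, Taylor's formula gives, for small $t$,
\[
\log\mathbb E\,e\bigl(t(a_u-\theta_u)\bigr)=-2\pi^2\theta_u(1-\theta_u)t^2\bigl(1+O(|t|)\bigr).
\]
Summing over $u$, we get $\varphi=\psi\cdot(1+O(N^{-1/8}))$ on $\mathfrak E$. Thus $\mathfrak E$
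contributes $O(N^{-1/8}\gamma(m))$ to \eqref{eq:three}.

On $\mathfrak M$ we have $|\Tr(\xi u)|\le1/2$ for all $u\in U_T$, so \eqref{eq:phi} becomes
$|\varphi|\le e^{-8Q}$. Also $|\psi|\le e^{-8Q}$ everywhere. What remains of \eqref{eq:three} is
therefore at most $2\int_{V\setminus\mathfrak E}e^{-8Q}$. A linear change of variables which
turns $Q$ into a sum of squares shows that this is $o(\gamma(m))$, because $N\to\infty$.
\end{proof}

For unbiased digits the theorem counts representations. In particular, it gives a second proof
that a unit generated order with $r\ge2$ is DUG.

\begin{cor}
Fix $x\in\OO$. As $T\to\infty$, the number of subsets of $U_T$ with sum $x$ is
\[
\asymp 2^{\#U_T}\,T^{-d}(\log T)^{-d(r-1)/2},
\]
and it is asymptotic to the number of subsets with sum $0$.
\end{cor}

\begin{proof}
Take all $\theta_u=1/2$. Then $m=0$, and $Q(\xi)\asymp L^{r-1}T^2\|\xi\|^2$ by
Lemma~\ref{lem:moments}. Hence $\gamma(x)\sim\gamma(0)\asymp T^{-d}L^{-d(r-1)/2}$.
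\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
The second inclusion is trivial. Let $x\in\OO\cap(1-2\e_T)Z_T$, say
$x=(1-2\e_T)\sum_{u\in U_T}t_uu$ with $t_u\in[0,1]$. Put $\theta_u=\e_T+(1-2\e_T)t_u$. These
numbers lie in $[\e_T,1-\e_T]$. As $U_T=-U_T$, we have $\sum_{u\in U_T}u=0$, and so $m=x$.
Theorem~\ref{thm:llt} shows that $\mathbb P(X=x)>0$ once $T$ exceeds a bound independent of $x$.
Hence $x\in D_T$, and we may take $C=2C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Since $U_T=-U_T$, the support function of $Z_T$ is
\[
h_T(\xi)=\max_{z\in Z_T}\Tr(\xi z)=\frac12\sum_{u\in U_T}|\Tr(\xi u)| .
\]
By Lemma~\ref{lem:moments}, $Z_T$ lies between two balls about the origin with radii of order
$TL^{r-1}$. Together with Theorem~\ref{thm:hull}, this proves the first claim.

Now let $K$ be totally real, so that $V=\BR^d$ and $d=r+1$. Put
$\kappa=d^{\,r-1}/((r-1)!\,R)$. We claim that, uniformly in $\xi$,
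\begin{equation}\label{eq:cube}
h_T(\xi)=(\kappa+o(1))\,TL^{r-1}\sum_v|\xi|_v .
\end{equation}
Number the places from $1$ to $d$ and put $s_v=L-\log|u|_v$, so that $\sum_vs_v=dL$. The map
$u\mapsto(s_1,\dots,s_r)$ is two-to-one from $U$ onto a translate of a lattice
$\Gamma\subset\BR^r$ of covolume $R$. The set $U_T$ is the preimage of the simplex
\[
s_1,\dots,s_r\ge0,\qquad s_1+\dots+s_r\le dL .
\]

The only units with $|u|_1=1$ are $\pm1$. Hence the projection of $\Gamma$ to the first
coordinate is a subgroup of $\BR$ of rank $r\ge2$, and so it is dense. It follows that
$\{0\}\times\BR^{r-1}$ is dense in the torus $\BR^r/\Gamma$. By Weyl's theorem its orbits are
equidistributed, uniformly in the starting point. Therefore, for fixed $0\le a<b$, the number of
points of the translated lattice which lie in the simplex and have $a\le s_1<b$ is
\[
(1+o(1))\,\frac{b-a}R\cdot\frac{(dL)^{r-1}}{(r-1)!}=(\kappa+o(1))(b-a)L^{r-1}.
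\]
We approximate $|u|_1=Te^{-s_1}$ by step functions of $s_1$, and use \eqref{eq:count} to discard
large $s_1$. The same argument applies at every place, and gives
\begin{equation}\label{eq:face}
\frac12\sum_{u\in U_T}|u|_v=(\kappa+o(1))\,TL^{r-1}.
\end{equation}

If $v\ne w$, then $s_v$ and $s_w$ may be taken as two of the $r$ coordinates. So each unit
square contains $(s_v,s_w)$ for only $O(L^{r-2})$ units in $U_T$, and
\begin{equation}\label{eq:cross}
\sum_{u\in U_T}(|u|_v|u|_w)^{1/2}=T\sum_{u\in U_T}e^{-(s_v+s_w)/2}\ll TL^{r-2}.
\end{equation}
The difference between $|\Tr(\xi u)|$ and $\sum_v|\xi|_v|u|_v$ is at most $2d\|\xi\|$ times the
second largest of the numbers $|u|_v$. That number is at most
$\sum_{v\ne w}(|u|_v|u|_w)^{1/2}$. Thus \eqref{eq:face} and \eqref{eq:cross} imply
\eqref{eq:cube}.

By \eqref{eq:cube}, $Z_T$ lies between two cubes of the form
$\{\|x\|\le(\kappa+o(1))TL^{r-1}\}$. Theorem~\ref{thm:hull} now shows that
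\[
\|x\|\sim\kappa\,\tau(x)\bigl(\log\tau(x)\bigr)^{r-1}
\]
as $\|x\|\to\infty$. Solving for $\tau(x)$ and putting $r=d-1$ gives the second claim.
\end{proof}

\begin{rmk}
The hypothesis $r\ge2$ enters this section through the factor $L^{r-1}$ in \eqref{eq:average}.
It makes the weight of a non-zero carry small enough to be summed over the $O(L)$ edges of a
star. For $r=1$ this factor is absent, and the example of $\BQ(\sqrt{13})$ shows that the
conclusions of Theorems~\ref{thm:main} and~\ref{thm:hull} can then fail.
\end{rmk}

\end{document}
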